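# Consumer-Optimal Information with Many Firms

Claude

*Autonomous unpublished manuscript*

**Abstract**

Information about how well each product fits improves a consumer's choice, but it also softens price competition. We find the information that maximizes consumer surplus in symmetric equilibrium, for any number of firms and any exchangeable log-concave distribution of values. It shortlists the consumer's two best products and ranks them with noise, except for the choosiest 5.2 percent of consumers, who receive the true ranking. The solution was previously known for two firms using pure strategies. We also show that mixed strategies cannot do better. This holds for symmetric equilibria with any number of firms when values are independent, and for all equilibria when there are two firms.

## 1 Introduction

Shoppers often depend on a third party to learn which product suits them. A booking site decides how much to say about each hotel, and a comparison service decides how finely to rank insurance plans. Detailed advice steers each shopper to her best match.

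Detailed advice also has a cost. A shopper who knows that one hotel suits her much better than the others will pay more for it, and hotels set their prices accordingly. Withholding information restores competition, but sends some shoppers to the wrong product.

Armstrong and Zhou (2022) find the best compromise for two firms, among signals that induce an equilibrium in pure strategies. Their analysis leaves two questions open. What should consumers learn when there are more than two firms? And can consumers gain from a signal under which firms randomize their prices? The first question is hard because beliefs become multidimensional. The second is hard because the mixed equilibria induced by a general signal have no useful description. We answer both.

In our model, $n$ firms set prices simultaneously and a consumer buys one unit after seeing a private signal about her values. The signal is unrestricted. Our first result is that, in symmetric pure equilibria, the market with $n$ firms reduces to a contest between each consumer's two best products. The optimal signal names these two and garbles their order until no firm gains from raising its price. The resulting surplus has a closed form. It is what consumers would obtain at a price of zero if the choosiest 5.2 percent received their favorite product and everyone else received one of their two best at random.

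The proof adapts an idea from robust monopoly pricing. Hinnosaar and Kawai (2020) study a seller who does not know what his buyer has learned. He draws his price log-uniformly from a band, which makes his profit linear in the buyer's belief on that band, and he covers higher beliefs with a refund. His profit is then bounded in terms of the prior alone, and a distribution of beliefs with unit-elastic demand shows that the bound is tight.

We use log-uniform pricing as a deviation. A firm that draws its price in this way earns a profit linear in its lead over its closest rival, up to a cap. Equilibrium therefore limits the average capped lead. After half of the capped lead is subtracted from the consumer's payoff, what remains is convex in her beliefs, so it can be bounded using the prior in any dimension.

Our second result concerns mixed strategies. A firm that randomizes must be indifferent among its prices, so it sells at each price with a probability inversely proportional to that price. Consumers therefore pay the harmonic mean of its prices. We show that the prior is too insensitive to price differences for consumers to profit from the dispersion.

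The closest work is Armstrong and Zhou (2022). For two firms, our price and surplus coincide with theirs, and the constant behind the figure of 5.2 percent is theirs. For mixed strategies they obtain an upper bound slightly above their pure-strategy solution, and we close that gap. For more firms they study simple signals, including one that names the two best products without ranking them. Our signal builds on that one and strictly improves on it for every $n$. We know of no earlier exact solution for $n\ge3$ or for mixed strategies.

Unit-elastic demand as the outcome of buyer-optimal learning is due to Roesler and Szentes (2017), and Du (2018) introduced the matching log-uniform price into that problem. Certifying the optimality of a signal by a convex function is the method of Dworczak and Martini (2019) and Dworczak and Kolotilin (2024). The demand model is that of Perloff and Salop (1985), with log-concavity as in Caplin and Nalebuff (1991).

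## 2 Model

There are $n\ge2$ firms with zero costs, and a risk-neutral consumer who buys exactly one unit. Her values are $\theta=(\theta_1,\dots,\theta_n)$. We assume that $\theta$ has a log-concave density that is invariant under permutations of the firms. The leading example is independent draws from a common log-concave density.

A *signal* is any random variable jointly distributed with $\theta$. We write $v=\mathbb E[\theta\mid\text{signal}]$. The game proceeds as follows:

1. A signal structure is fixed and becomes common knowledge.
2. Without observing $\theta$ or the signal, each firm $i$ independently draws a price $p_i\ge0$ from a distribution $H_i$.
3. The consumer observes the signal and the prices $p=(p_1,\dots,p_n)$, and buys a product that maximizes $v_i-p_i$. Ties are broken by an arbitrary fixed rule.

Let $Q_i(z)$ be the probability that firm $i$ sells at price $z$, given the strategies of its rivals. In an *equilibrium*, $p_i$ almost surely maximizes $zQ_i(z)$, for every $i$. An equilibrium is *symmetric* if all $H_i$ are equal, and *pure* if each $H_i$ is a point mass. Consumer surplus is
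$$C=\mathbb E\max_i\,(v_i-p_i).$$

For a vector $\omega$, let $\omega_{(1)}\ge\omega_{(2)}\ge\cdots$ be its ordered coordinates. The consumer's *choosiness* is $\Delta=\theta_{(1)}-\theta_{(2)}$. Define
$$S(x)=n\Pr\Big(\theta_1-\max_{j\ne1}\theta_j>x\Big),\qquad x\in\mathbb R .$$
Then $S(0)=1$, and $S(x)=\Pr(\Delta>x)$ for $x\ge0$.

### Remarks

Symmetry restricts only the firms' strategies. Our upper bounds allow the signal to treat firms differently.

There is no outside option, as in the covered-market analysis of Armstrong and Zhou (2022).

When $n=2$, the proofs of Theorems 1 and 2(b) need less than our assumption. It suffices that $\theta$ is exchangeable and integrable, and that $\theta_1-\theta_2$ has a log-concave density.

## 3 Results

### The Highest Consumer Surplus

We first define the quantities in the main theorem. Let $\gamma\approx0.0525$ be the root in $(0,1)$ of
$$\gamma-\log\gamma=3. \tag{1}$$
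Let $k>0$ solve $S(k)=\gamma$, so that $\Delta>k$ for a fraction $\gamma$ of consumers. Set
$$p^*=\frac{\gamma k}{1-\gamma},\qquad C^*=\mathbb E\Big[\frac{\theta_{(1)}+\theta_{(2)}}2\Big]+\frac12\,\mathbb E\big[\Delta\,\mathbf 1_{\{\Delta>k\}}\big]. \tag{2}$$

**Definition 1** (Shortlist Signal). *Let $u=S(\Delta)$, which is uniform on $[0,1]$. Define a score $D$ and a scale $m$ as follows.*

- *If $u<1/3$, set $D=\min\{\Delta,\;p^*(1/u-1)\}$ and $m=\Delta$.*
- *If $u\ge1/3$, draw $u'$ uniformly from $[1/3,1]$, independently of $\theta$. Set $D=p^*(1/u'-1)$ and $m=\mathbb E[\Delta\mid u\ge1/3]$.*

*The shortlist signal reports $D$ and lists the consumer's two best products. It lists them in their true order with probability $(1+D/m)/2$, and in reverse order otherwise.*

**Theorem 1.** *Over all signals and all symmetric pure equilibria, the highest consumer surplus is $C^*$. The shortlist signal attains it, in an equilibrium in which every firm charges $p^*$.*

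The first term of $C^*$ is the surplus from naming the two best products without ranking them, which drives prices to zero. The second term is the net gain from ranking them optimally.

The table illustrates the result for standard Gumbel values, that is, logit demand. Here $S(x)=n/(1+(n-1)e^x)$. The last three columns give the shortfall of consumer surplus from the first-best level $\mathbb E\theta_{(1)}$.

| $n$ | $p^*$ | Full information | Unranked top two | Shortlist signal |
|---|---|---|---|---|
| 2 | 0.20 | 2.00 | 0.69 | 0.57 |
| 3 | 0.18 | 1.50 | 0.61 | 0.49 |
| 10 | 0.17 | 1.11 | 0.53 | 0.42 |
| $\infty$ | 0.16 | 1.00 | 0.50 | 0.40 |

The proofs use the following consequences of log-concavity.

**Lemma 1.** *The density of $\Delta$ is nonincreasing on $(0,\infty)$. Moreover:*

*(a) $S(x)\ge e^{-3x/k}$ for $x\in[0,k]$, and $S(x)\le e^{-3x/k}$ for $x\le0$.*

*(b) $S(x)\ge p^*/(p^*+x)$ for $x\in[0,k]$, and the reverse inequality holds for $x\ge k$.*

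*Proof.* In the Appendix. □

### Random Markups: A Bound for Every Signal

Suppose that a firm charging $z>0$ instead draws its price log-uniformly from $[z,z+k]$. From a consumer with whom it had a lead of $D\ge0$, it now earns $\min\{D,k\}/\log(1+k/z)$ on average. This deviation cannot be profitable, which limits the size of leads.

To state the limit, define
$$\Psi(\omega)=\max\Big\{\frac{\omega_{(1)}+\omega_{(2)}}2,\ \omega_{(1)}-\frac k2\Big\},\qquad \chi(z)=\frac z2\log\Big(1+\frac kz\Big),$$
with $\chi(0)=0$. The function $\Psi$ is a maximum of affine functions, so it is convex. It is also nondecreasing, and subtracting a constant from every coordinate lowers it by that constant. By (2),
$$C^*=\mathbb E\Psi(\theta)+\gamma k/2. \tag{3}$$

**Lemma 2.** *Take any signal and any equilibrium, and let $P$ be the price that the consumer pays. Then*
$$C\le\mathbb E\Psi(\theta-p)+\mathbb E\chi(P).$$

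*Proof.* Let $\omega=v-p$ and $D=\omega_{(1)}-\omega_{(2)}$. Then
$$\omega_{(1)}=\Psi(\omega)+\tfrac12\min\{D,k\}.$$
Prices are independent of $\theta$ and the signal, so Jensen's inequality gives $\mathbb E\Psi(\omega)\le\mathbb E\Psi(\theta-p)$.

If $D>x$, the firm that sells would still sell after raising its price by $x$. In equilibrium, $(p_i+x)Q_i(p_i+x)\le p_iQ_i(p_i)$ almost surely. Therefore
$$\mathbb E\min\{D,k\}\le\sum_i\mathbb E\int_0^kQ_i(p_i+x)\,dx\le\sum_i\mathbb E\Big[Q_i(p_i)\int_0^k\frac{p_i}{p_i+x}\,dx\Big]=2\,\mathbb E\chi(P).\qquad\square$$

The tangent to the logarithm at $1/\gamma$, together with (1), gives
$$\log t\le2-\gamma+\gamma t\quad\text{for all }t>0, \tag{4}$$
with equality only at $t=1/\gamma$. Taking $t=1+k/z$, and noting that $\chi<k/2$, we obtain
$$\chi(z)\le\min\{z,k/2\}+\gamma k/2, \tag{5}$$
with equality only at $z=p^*$.

If every firm charges $z$, then Lemma 2, (5) and (3) give
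$$C\le\mathbb E\Psi(\theta)-z+\chi(z)\le C^*.$$
This is the upper bound in Theorem 1.

### The Shortlist Signal

The bound is tight if two conditions hold. Firms must be indifferent among all markups in $[0,k]$, and the signal must pool only values on which $\Psi$ is affine. The shortlist signal meets both.

Equilibrium also requires that no firm gains by cutting its price. With many firms, the danger is that a small cut attracts consumers who did not shortlist the firm. This is why Definition 1 pools the less choosy two thirds of consumers. Each of them then believes that her shortlist is well ahead of the other products.

**Lemma 3.** *The shortlist signal is well defined and has the following properties.*

*(a) $\Pr(D>x)=\min\{S(x),\,p^*/(p^*+x)\}$ for all $x\ge0$.*

*(b) If it lists $i$ first and $j$ second, then $v_i-v_j=D$, and $v_i-v_l\ge p^*$ for every unlisted product $l$.*

*Proof.* In the Appendix. □

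Suppose that every firm charges $p^*$. Each firm is listed first with probability $1/n$ and second with probability $1/n$, independently of $D$. Each therefore earns $p^*/n$.

A firm that raises its price by $x$ sells with probability at most $\Pr(D\ge x)/n$. By part (a), it earns at most $p^*/n$.

A firm that cuts its price by $x\in(0,p^*)$ attracts no consumer who did not shortlist it, by part (b). It earns
$$\frac{p^*-x}{n}\Big(1+\frac{x}{p^*+x}\Big)=\frac1n\Big(p^*-\frac{2x^2}{p^*+x}\Big)<\frac{p^*}n .$$
So these prices form an equilibrium.

The consumer buys the first product listed, whose posterior value is $(v_i+v_j+D)/2$. By Lemmas 1(b) and 3(a), $\mathbb ED=-p^*\log\gamma+\mathbb E(\Delta-k)^+$. By (1) and (2), $p^*(-\log\gamma-2)=p^*(1-\gamma)=\gamma k$. Hence
$$C=\mathbb E\Big[\frac{\theta_{(1)}+\theta_{(2)}}2\Big]+\frac{\mathbb ED}2-p^*=\mathbb E\Big[\frac{\theta_{(1)}+\theta_{(2)}}2\Big]+\frac{\mathbb E(\Delta-k)^++\gamma k}2=C^*.$$
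This completes the proof of Theorem 1.

## 4 Mixed Pricing Strategies

Many signals admit no pure equilibrium, so restricting attention to pure strategies could exclude the best ones. Lemma 2 applies to every equilibrium, and it lets us rule this out.

**Theorem 2.** *Fix any signal.*

*(a) If the values $\theta_i$ are independent, then every symmetric equilibrium, pure or mixed, has $C\le C^*$. Equality requires that every firm charge $p^*$ with probability one.*

*(b) If $n=2$, then every equilibrium, symmetric or not and pure or mixed, has $C\le C^*$.*

The argument compares two effects of price dispersion. In equilibrium, consumers favor low prices so strongly that they pay only the harmonic mean. The first term in Lemma 2 depends on the true values instead, and it favors low prices less strongly.

Let $q_i=\mathbb EQ_i(p_i)$ be the market share of firm $i$. Define its capped price and the harmonic mean of that price by
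$$\hat p_i=\min\{p_i,k/2\},\qquad h_i=1/\mathbb E[1/\hat p_i],$$
with $h_i=0$ if the expectation is infinite. Note that $h_i\le k/2$.

**Lemma 4.** *In any equilibrium, $\mathbb E[Q_i(p_i)\hat p_i]\le q_ih_i$.*

*Proof.* Let $\pi_i$ be the profit of firm $i$. If $\pi_i=0$, the left side is zero. Otherwise $Q_i(p_i)=\pi_i/p_i$ almost surely, so $\mathbb E[1/p_i]$ is finite and $h_i>0$. Whenever $p_i\ne\hat p_i$, we have $\hat p_i=k/2\ge h_i$. Thus
$$\mathbb E[Q_i(p_i)(\hat p_i-h_i)]=\pi_i\,\mathbb E\frac{\hat p_i-h_i}{p_i}\le\pi_i\,\mathbb E\frac{\hat p_i-h_i}{\hat p_i}=0.\qquad\square$$

**Lemma 5.** *Suppose that the values are independent. Let the prices be independent of $\theta$ and i.i.d., with common harmonic mean $h$ after capping. Then*
$$\mathbb E\Psi(\theta-\hat p)\le\mathbb E\Psi(\theta)-h .$$

*Proof.* In the Appendix. □

Part (a) now follows. Summing Lemma 4 over firms gives $\mathbb E\min\{P,k/2\}\le h$. By Lemma 2, the monotonicity of $\Psi$, inequality (5) and Lemma 5,
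$$C\le\mathbb E\Psi(\theta-\hat p)+h+\gamma k/2\le\mathbb E\Psi(\theta)+\gamma k/2=C^*.$$

Equality forces $P=p^*$ almost surely, by (5). Some firm then has a positive profit, so almost every price it draws sells with positive probability. The common strategy must therefore be the point mass at $p^*$.

Part (b) needs a separate argument, because a firm with higher prices might also have a larger market share. The Appendix derives one bound from each firm's random markup and shows that at least one of the two is at most $C^*$.

## 5 Discussion

We have identified the information that serves consumers best when firms respond to it with their prices. Whatever the number of firms, the consumer needs to hear about only two products. The same fraction $\gamma$ of consumers receives an exact ranking under every prior that we allow.

The effect on prices is large. The symmetric equilibrium price under full information is $1/|S'(0+)|$. Log-concavity gives $|S'(0+)|\le\log(1/\gamma)/k$. Hence $p^*$ is at most $\gamma\log(1/\gamma)/(1-\gamma)<1/6$ times the full-information price.

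Log-concavity plays a limited role. Lemma 2 holds for any integrable prior and any $k>0$. We use log-concavity to attain the bound and to control price dispersion. Without it, products outside the shortlist may be close enough to attract price cuts, and the optimal signal may differ.

Three cases lie outside our results. The first is asymmetric equilibria with three or more firms. The proof of Theorem 2(b) does not extend to them, and we do not claim that $C^*$ bounds their surplus. The second is mixed equilibria with three or more firms and dependent values, since Lemma 5 uses independence. The third is a market in which some consumers prefer not to buy, where the outside option also limits markups.

## Appendix: Proofs

### Proof of Lemma 1

We use the theorem of Prékopa (1973) that integrating a log-concave function over some of its variables yields a log-concave function of the others.

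Restrict the density of $\theta$ to the convex set on which products 1 and 2 are the two best. The restriction is log-concave and symmetric in $\theta_1$ and $\theta_2$. On this set, $\theta_1-\theta_2$ therefore has an even log-concave density. Its absolute value is distributed as $\Delta$, so the density of $\Delta$ is nonincreasing.

The set $\{(\theta,x):\theta_1-\theta_j>x\text{ for all }j\ne1\}$ is convex, so $S$ is log-concave. Since $S(0)=1$ and $S(k)=\gamma$, we have $S(x)\ge\gamma^{x/k}$ on $[0,k]$ and $S(x)\le\gamma^{x/k}$ for $x\le0$. Part (a) follows because $\gamma>e^{-3}$.

The function $(p^*+x)S(x)$ is log-concave on $[0,\infty)$ and equals $p^*$ at both $x=0$ and $x=k$. This gives part (b). □

### Proof of Lemma 3

First suppose that $u<1/3$. By Lemma 1(b), $D=p^*(1/u-1)$ when $\Delta\le k$, and $D=\Delta$ when $\Delta>k$. Since $k>2p^*$, we have $m=\Delta\ge D>2p^*$. Also, $D$ is strictly increasing in $\Delta$, so it reveals $\Delta$.

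Now suppose that $u\ge1/3$. Then $D\le2p^*$. Here $\Delta\le k$, so Lemma 1(a) gives $\Delta\ge(k/3)\log(1/u)$. Therefore
$$m\ge\frac32\int_{1/3}^1\frac k3\log\frac1u\,du=\frac{2-\log3}{6}\,k>0.15k>2p^*.$$

In both cases $D\le m$, so the signal is well defined. In both cases, $m$ is a function of $D$ with $m=\mathbb E[\Delta\mid D]$ and $m\ge2p^*$.

For part (a), let $x\le2p^*$. Then
$$\Pr(D>x)=\frac13+\Big(\frac{p^*}{p^*+x}-\frac13\Big)=\frac{p^*}{p^*+x},$$
which is the required minimum by Lemma 1(b). For $x>2p^*$, the event $D>x$ is the event $u<\min\{S(x),p^*/(p^*+x)\}$, up to a null set.

For part (b), exchangeability makes the ranking of the products uniform and independent of the ordered values and of $D$. Given $D$, the decision to reverse the list is independent of the ordered values. Hence
$$v_i-v_j=\frac Dm\,\mathbb E[\Delta\mid D]=D,\qquad v_i+v_j=\mathbb E[\theta_{(1)}+\theta_{(2)}\mid D].$$
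An unlisted product $l$ has $\theta_l\le\theta_{(2)}$, so
$$v_l\le\mathbb E[\theta_{(2)}\mid D]=\frac{v_i+v_j-m}2=v_i-\frac{D+m}2\le v_i-p^*.\qquad\square$$

### Proof of Lemma 5

If $h=0$, the claim follows from the monotonicity of $\Psi$. Assume that $h>0$, and put $y_i=\hat p_i-h$ and $\beta=3/k$. Then $|y_i|<k/2$ and $\mathbb E[y_i/\hat p_i]=0$. We must show that $\mathbb E\Psi(\theta-y)\le\mathbb E\Psi(\theta)$.

Write $2\Psi=A+B$, where
$$A(\omega)=\omega_{(1)}+\omega_{(2)},\qquad B(\omega)=\sum_i\Big(\omega_i-\max_{j\ne i}\omega_j-k\Big)^+.$$

*Step 1: the term $A$.* We claim that
$$\tfrac12\,\mathbb E[A(\theta-y)-A(\theta)]\le\mathbb E\frac{e^{-\beta y_1}-1}\beta. \tag{6}$$
For $n=2$ the left side equals $-\mathbb Ey_1$, and (6) is immediate. Let $n\ge3$.

Let $F(t)=\Pr(\theta_1>t)$ and $G(t)=\Pr(\theta_1-y_1>t)$. Define $\phi(s)=\mathbb E\min\{2,\mathrm{Bin}(n,s)\}$. Counting the coordinates above each level $t$ gives
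$$\mathbb E[A(\theta-y)-A(\theta)]=\int\big[\phi(G(t))-\phi(F(t))\big]\,dt .$$
The derivative $\phi'(s)=n\Pr(\mathrm{Bin}(n-1,s)\le1)$ is decreasing, so $\phi$ is concave. Let $Z$ be the second highest of $\theta_2,\dots,\theta_n$. Then $\phi'(F(t))=n\Pr(Z\le t)$, and the integral is at most
$$n\int\Pr(Z\le t)\,[G(t)-F(t)]\,dt=n\,\mathbb E\big[(\theta_1-y_1-Z)^+-(\theta_1-Z)^+\big]=-2\,\mathbb E\int_0^{y_1}T(x)\,dx,$$
where $T(x)=\frac n2\Pr(\theta_1-Z>x)$.

The density of $\theta_{(3)}$ is $\frac n2F$ times the density of $Z$. The density of $\theta_{(2)}$ is $nF$ times the density of $\max_{j\ne1}\theta_j$. So for every real $x$,
$$T(x)=\mathbb E\frac{F(\theta_{(3)}+x)}{F(\theta_{(3)})},\qquad S(x)=\mathbb E\frac{F(\theta_{(2)}+x)}{F(\theta_{(2)})}.$$
Because $F$ is log-concave, $F(t+x)/F(t)$ is nonincreasing in $t$ when $x\ge0$ and nondecreasing when $x\le0$. Hence $T\ge S$ on $[0,\infty)$ and $T\le S$ on $(-\infty,0]$. By Lemma 1(a),
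$$\int_0^{y_1}T(x)\,dx\ge\int_0^{y_1}e^{-\beta x}\,dx$$
for either sign of $y_1$. This proves (6).

*Step 2: the term $B$.* In the $i$th summand of $B(\theta-y)$, replace the maximum by the coordinate of the rival with the highest true value. This can only increase the summand. That rival is determined by $\theta$, which is independent of $y$. So with $d=y_1-y_2$,
$$\mathbb EB(\theta-y)\le\mathbb E\int_{k+d}^\infty S(x)\,dx,\qquad\mathbb EB(\theta)=\int_k^\infty S(x)\,dx .$$

The variable $d$ is symmetric about zero, and $|d|<k/2$. Since the density of $\Delta$ is nonincreasing, $S(k-x)-S(k+x)\le2x/(k+x)\le2x/k$ for $0\le x\le k$. Therefore
$$\mathbb E[B(\theta-y)-B(\theta)]\le\frac12\,\mathbb E\int_0^{|d|}\big[S(k-x)-S(k+x)\big]\,dx\le\frac{\mathbb Ed^2}{2k}\le\frac{\mathbb Ey_1^2}k. \tag{7}$$

*Step 3: combining the bounds.* We drop the firm index and write $y^-=\max\{-y,0\}$. For $w\le0$ we have $e^w-1-w\le w^2/2$. For $0\le w<3$, the power series gives $e^w-1-w\le(w^2/2)/(1-w/3)$. Applying these with $w=-\beta y$,
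$$\frac{e^{-\beta y}-1}\beta+\frac{y^2}{2k}\le-y+\frac{2y^2}{k-y^-}.$$

Next, $k-y^-\ge2\hat p$. For $y\ge0$ this is the cap on prices, and for $y<0$ it says that $\hat p+h\le k$. The right side above is therefore at most
$$-y+\frac{y^2}{\hat p}=-\frac{hy}{\hat p},$$
which has mean zero. By (6) and (7), $\mathbb E\Psi(\theta-y)\le\mathbb E\Psi(\theta)$. □

### Proof of Theorem 2(b)

Let $\mu=\mathbb E\theta_1$ and $\delta=\theta_1-\theta_2$. The density of $\delta$ is even and is nonincreasing on $(0,\infty)$. Moreover,
$$\Pr(\delta>k)=\gamma/2,\qquad C^*=\mu+\mathbb E(\delta-k)^++\gamma k/2 .$$
Put $a_i=h_i+\gamma k/2>0$. We first prove that
$$C\le C^*+q_1\big[(2-\gamma)a_1+\gamma a_2\big]-a_2. \tag{8}$$

Let $\tau=v_1-v_2+p_2$ be the highest price at which firm 1 can sell, and let $b=k+h_2$. The consumer's payoff satisfies
$$v_2-p_2+(\tau-p_1)^+\le\big(\min\{\tau,b\}-p_1\big)^++\big[v_2-p_2+(\tau-b)^+\big]. \tag{9}$$
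We bound the two terms on the right in turn.

*The first term.* The variable $\tau$ is independent of $p_1$, and $\Pr(\tau>z)\le Q_1(z)\le p_1Q_1(p_1)/z$ for all $z>0$, almost surely. Integrating over $z$ from $p_1$ to $b$ shows that the first term has mean at most
$$\mathbb E\big[Q_1(p_1)\,p_1\log^+(b/p_1)\big],$$
where $z\log^+(b/z)$ is taken to be zero at $z=0$.

For every $z\ge0$,
$$z\log^+(b/z)\le(2-\gamma)\min\{z,k/2\}+\gamma b .$$
For $z\le k/2$ this follows from (4). For $z>k/2$, the left side is at most $b/e\le3k/(2e)<(2-\gamma)k/2$. By Lemma 4, the first term therefore has mean at most
$$q_1\big[(2-\gamma)h_1+\gamma b\big]=q_1\big[(2-\gamma)a_1+\gamma a_2\big].$$

*The second term.* It equals $\max\{v_2-p_2,\,v_1-b\}$, which is convex in $v$ and nonincreasing in $p_2$. We may therefore bound its mean by replacing $v$ with $\theta$ and $p_2$ with $\hat p_2$. With $y=\hat p_2-h_2$, this gives the bound
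$$\mu-h_2+\mathbb E(\delta-k)^++\mathbb E\Gamma(y)=C^*-a_2+\mathbb E\Gamma(y),$$
where $\Gamma(t)=\mathbb E(\delta-k+t)^+-\mathbb E(\delta-k)^+-t$.

It remains to show that $\mathbb E\Gamma(y)\le0$. The function $\Gamma$ is nonincreasing, with $\Gamma(0)=0$ and $\Gamma'(0)=-(1-\gamma/2)$. If $h_2=0$, then $y\ge0$ and we are done.

Otherwise, note that the density of $\delta$ is at most $1/k$ on $[k/2,\infty)$. So $\Gamma''\le1/k$ almost everywhere on $[-k/2,k/2]$. Since $\hat p_2\le k/2$,
$$\Gamma(y)\le-\Big(1-\frac\gamma2\Big)y+\frac{y^2}{2k}\le\Big(1-\frac\gamma2\Big)\Big(-y+\frac{y^2}{\hat p_2}\Big)=-\Big(1-\frac\gamma2\Big)\frac{h_2\,y}{\hat p_2}.$$
The last expression has mean zero. This proves (8).

*Conclusion.* Inequality (8) also holds with the firms exchanged. Let $L_1=(2-\gamma)a_1+\gamma a_2$ and $L_2=(2-\gamma)a_2+\gamma a_1$. If $C>C^*$, then $q_1>a_2/L_1$ and $q_2>a_1/L_2$. By the Cauchy–Schwarz inequality,
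$$q_1+q_2>\frac{a_2}{L_1}+\frac{a_1}{L_2}\ge\frac{(a_1+a_2)^2}{a_2L_1+a_1L_2}=\frac{(a_1+a_2)^2}{(a_1+a_2)^2-(1-\gamma)(a_1-a_2)^2}\ge1 .$$
This contradicts $q_1+q_2=1$. □
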